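\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs,tabularx,array}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mpl}{M_{\mathrm{Pl}}}
\newcommand{\tpl}{t_{\mathrm{Pl}}}
\newcommand{\Bs}{\mathcal{B}_\star}
\newcommand{\Mt}{M_{\mathrm{tar}}}
\newcommand{\Rh}{\mathcal{R}_h}
\newcommand{\Order}{\mathcal{O}}

\begin{document}

\title{\textbf{Thermal Nucleation of Primordial Black Holes in a Cooling Bath:}\\
Doubling of the Canonical Exponent and Its Leading Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermal production of primordial black holes (PBHs) is usually estimated by
evaluating the Gross--Perry--Yaffe exponent $\Bs=(16\pi GT^2)^{-1}$ at the
instantaneous temperature. In the radiation era this gives
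$\Bs=\sqrt{\pi g_\ast/720}\,t/\tpl$. The estimate presupposes that the mass
distribution relaxes at the saddle, but the relaxation time exceeds the Hubble
time by a factor of order $\mpl/T$. We determine the exponent without this
assumption, in a stochastic model containing prompt formation, absorption,
Hawking emission, and mergers. For a region with no black holes at time $t_i$,
the probability $P_\star$ that any hole ever reaches the moving
evaporation--accretion threshold satisfies
\[
-\ln P_\star=\sqrt{\frac{\pi g_\ast}{180}}\,\frac{t_i}{\tpl}
\left[1-\bigl(c_\star+o(1)\bigr)\,g_\ast^{1/6}
\left(\frac{T_i}{\mpl}\right)^{1/3}\right],
\qquad T_i/\mpl\to0 .
\]
For an ideal gas, $c_\star\simeq0.330$ is obtained in closed form. The leading
term is $2\Bs$, although the same model gives $\Bs$ in a static bath. We prove
matching upper and lower bounds for all target masses
$\mpl^{3/2}T_i^{-1/2}\ll M\ll\mpl^3T_i^{-2}$. The exponent is $M/T_i$ minus an
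explicit multiple of $M^{4/3}$, and it is attained by gradual, atypically strong
absorption, which is exponentially more likely than prompt collapse. For a
deformed horizon the exponent does not involve the entropy normalization. The
results are theorems about the stated kinetic model, which is not derived here
from quantum gravity.
\end{abstract}

\section{Introduction}

Besides the collapse of primordial overdensities \cite{CarrHawking}, a hot
universe offers a thermal route to black holes. Gross, Perry, and Yaffe (GPY)
showed that hot flat space is unstable, with the Euclidean Schwarzschild
solution of mass $M_\star=(8\pi GT)^{-1}$ as the saddle and
$\Bs=(16\pi GT^2)^{-1}$ as its action \cite{GPY}. Kapusta obtained the rate
from a nucleation argument \cite{Kapusta}, and cosmological applications
evaluate it at the temperature of the moment
\cite{HaywardPavon,Scardigli}. Most recently, Chen generated the barrier from
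the horizon residue and obtained the radiation-era suppression exponent
$\Bs(t)=\sqrt{\pi g_\ast/720}\,t/\tpl$ \cite{Chen}. That paper also observes
that the threshold $M_\star(t)$ moves, but it treats the motion only through a
deterministic mass law.

A second line of work forms the hole in one step. Piran and Wald estimated the
rate due to ordinary thermal fluctuations and compared it with the GPY rate
\cite{PiranWald}. Particle collisions in the primordial plasma give rates
proportional to $e^{-M/T}$ \cite{ConleyWizansky,NakamaYokoyama,Friedlander}.
This Boltzmann factor, which equals $e^{-2\Bs}$ at $M_\star$, is therefore not
new. It describes particular channels, however, and does not bound the total
probability. Indeed, prompt thermal fluctuations have been regarded as less
efficient than GPY nucleation \cite{NakamaYokoyama}.

The mean exchange of energy between an existing hole and a bath has been
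studied in detail \cite{Barrau,Haque,Kallifatides,Kranas}. A subcritical hole
shrinks on average, so reaching $M_\star$ requires a rare fluctuation. Aguirre,
Carroll, and Johnson argued that the likeliest fluctuation out of equilibrium
is the time reverse of relaxation, and discussed black holes from this
viewpoint \cite{Aguirre}. It is also well known in condensed matter that the
stationary nucleation rate sets in only after a time lag
\cite{Kashchiev,Neu}. Optimal paths and exponential tilting are the standard
tools for such problems \cite{FreidlinWentzell,Dykman}, and we use them below.

This paper determines the total probability in a radiation-dominated universe,
over all histories of births, absorptions, emissions, and mergers. With
$T_i$ and $H_i$ the initial temperature and Hubble rate, the probability of ever
producing a hole of mass at least $M$ obeys, in Planck units,
\begin{equation}
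\boxed{\;
-\ln P=\frac{M}{T_i}-\bigl(J_0+o(1)\bigr)
\left(\frac{aT_i}{H_i}\right)^{1/3}M^{4/3},
\qquad J_0=\frac{\Gamma(2/3)^2}{2\,\Gamma(4/3)} .\;}
\label{eq:intro}
\end{equation}
Here $3aM^2T^4$ is the mean power absorbed in geometric optics. A companion
formula holds for the moving threshold. To our knowledge, two things are new.
The first is the proof that no multistep history recovers the GPY exponent in
the radiation era, so that the suppression exponent of Ref.~\cite{Chen} is
doubled. The second is the $M^{4/3}$ term with its exact coefficient, which
identifies the dominant channel.

\section{Assumptions, notation, and range of validity}
\label{sec:assumptions}

We set $c=\hbar=k_{\rm B}=G=1$. The bath temperature is $T=1/\beta$, and
$b=\beta(t_i)$. Limits refer to $b\to\infty$. Constants $C$ may change from line
to line and may depend on auxiliary parameters, but never on $b$.

\subsection{The stochastic model}

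Consider a closed comoving region of volume
$\mathcal V(t)=\mathcal V_i(\beta/b)^3$, where $1\le\mathcal V_i\le b^{C}$. A
Hubble volume is one allowed choice. The region contains no holes at $t_i$. Its
later state is a finite list of masses, each at least a fixed cutoff $m_0\ge1$.
Four kinds of event occur:
\begin{itemize}
\item holes are born as a Poisson process of rate $\mathcal V(t)\,q(m,t)\,\dd m$;
\item a hole absorbs energy, $M\to M+E$, at rate $w(M,E,t)\,e^{-\beta E}\dd E$;
\item a hole loses energy or disappears;
\item two holes merge, by any rule that does not increase their total mass.
\end{itemize}
The following hypotheses are imposed for all sufficiently small $T$.
\begin{enumerate}
\item[(A1)] \emph{Geometric bound.}
$0\le w\le C(M+E)(E+T)\,[1+(M+E)E]$.
\item[(A2)] \emph{Geometric-optics limit.} There is a constant $a>0$ with the
following property. For each $\varepsilon>0$ there is $L\ge1$ such that
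\[
\left|\frac{2w}{aM^2E^2}-1\right|\le\varepsilon
\qquad\text{whenever}\qquad L\max(T,M^{-1})\le E\le L^{-1}.
\]
\item[(A3)] \emph{Losses.} The total rate of emission and disappearance of a
hole of mass $M$ is at most $C(M^{-1}+T)$.
\item[(A4)] \emph{Births.} For a constant $s_0>0$,
\[
q(m,t)\le\beta^{C}\exp\bigl(-\beta m+s_0m^{3/2}\bigr)
\quad\text{for } m\le(\beta/4s_0)^2,
\]
and $q=0$ for larger $m$. For each fixed $m_1\ge m_0$ there is $C_1$ with
$\int_{m_1}^{m_1+1}q\,\dd m\ge e^{-C_1\beta}$.
\end{enumerate}
In particular, $q\le\beta^Ce^{-3\beta m/4}$. Table~\ref{tab:assumptions} records
the role of each input.

\begin{table}[htbp]
\centering
\caption{Inputs to the calculation and their scope.}
\label{tab:assumptions}
\begin{tabularx}{\textwidth}{@{}p{0.14\textwidth}X p{0.33\textwidth}@{}}
\toprule
Item & Content & Scope\\
\midrule
Background & Flat radiation era with constant $g_\ast$. & Relaxed in
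Sec.~\ref{sec:history}.\\
Reservoir & Thermal, with no memory of earlier events. & Plasma correlations
are omitted.\\
Hole & Described by its mass. & Spin, charge, and recoil are omitted.\\
Absorption & (A1), (A2). & Greybody factors need not be known.\\
Emission & (A3). & Used only for the lower bound on $P$.\\
Births & (A4). & Horizon-scale collapse is a separate channel.\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Physical origin of the hypotheses}

Let $\Gamma_s$ be the greybody factor of mode $s$ \cite{Page}, and let $n_b$
and $n_h$ be the occupation numbers at the bath and Hawking temperatures
\cite{Hawking}. Single-quantum transitions, including the stimulated factors
\cite{BekensteinMeisels}, correspond to
\begin{equation}
w=\frac1{2\pi}\sum_s\Gamma_s(E,M)(1\pm n_b)(1\pm n_h).
\label{eq:single}
\end{equation}
For $E\ll M$, their mean effect is the usual spectral law
$\dot M=(2\pi)^{-1}\sum_s\int\Gamma_s(n_b-n_h)E\,\dd E$. A cross section of
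order $M^2$ gives $\sum_s\Gamma_s\le CM^2E^2$, and a thermal occupation number
at temperature $T'$ is at most $T'/E$. This gives (A1), in which $M+E$ replaces
$M$ to allow for backreaction. The high-frequency cross section $27\pi M^2$
gives (A2).

The value of $a$ should include the quantum statistics of the incident gas.
In geometric optics, a time $\dd t$ brings
$27\pi M^2\omega^2\dd\omega\,\dd t/(2\pi^2)$ modes per polarization into the hole.
Each contributes $\mp\ln(1\mp e^{-(\beta-p)\omega})\pm\ln(1\mp e^{-\beta\omega})$
to the logarithm of $\langle e^{p\,\dd M}\rangle$. The sum over modes is $\dd t$
times
\begin{equation}
aM^2\bigl[(\beta-p)^{-3}-\beta^{-3}\bigr]
=\int_0^\infty\frac a2M^2E^2e^{-\beta E}(e^{pE}-1)\,\dd E,
\qquad a=\frac{3\pi^3}{10}\,g_\ast .
\label{eq:a}
\end{equation}
This is the generating function of the jump process in (A2). The proofs hold
for any $a>0$, and we use \eqref{eq:a} only to display numerical coefficients.

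With $S(M)=4\pi M^2$, detailed balance fixes the rate of $M\to M-E$, for
$E\le M-m_0$, to be
\begin{equation}
w(M-E,E,t)\,e^{-[S(M)-S(M-E)]}\,\dd E ,
\label{eq:emission}
\end{equation}
where the exponential is the tunneling factor of Ref.~\cite{ParikhWilczek}.
Since $S(M)-S(M-E)\ge4\pi ME$, (A1) bounds the integrated rate by
\[
C\int_0^\infty M(E+T)(1+ME)e^{-4\pi ME}\dd E\le C(M^{-1}+T).
\]
Thus (A3) follows if the disappearance rate is at most $C/M$.

Finally, radiation of energy $m$ confined to a region of size $\Order(m)$ has
entropy $\Order(m^{3/2})$ \cite{SWZ}. The upper bound in (A4) therefore
accommodates the prompt collapse of such a clump as well as two-body
collisions. The lower bound asks only that small seeds can form.

\subsection{Two consequences}

For every $\varepsilon>0$,
\begin{equation}
w\le W(M,E)\equiv(1+\varepsilon)\frac a2M^2E^2
+C_\varepsilon\bigl[M^2E^4+M(E+T)(1+MT)\bigr].
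\label{eq:W}
\end{equation}
In the window of (A2) the first term suffices. For $E>1/L$, (A1) gives
$w\le CM^2E^4$. In the remaining case $E\le1$ and $ME\le L(1+MT)$, so (A1) gives
the last term. Hypothesis (A1) alone implies \eqref{eq:W} with $a$ replaced by
some larger constant. The function $W$ is a polynomial in $M$ with nonnegative
coefficients and no constant term. Hence
\begin{equation}
\sum_kW(M_k,E)\le W\Bigl(\sum_kM_k,E\Bigr).
\label{eq:superadd}
\end{equation}

Next, suppose that one hole is present, with $M\le b^2$. Its absorption rate is
at most $CMT^2(1+MT)$, and the birth rate is exponentially small. The terms $T$
and $MT^2$ are weighted geometric means of $M^{-1}$ and $M^2T^3$. The rate of all
events together is therefore at most
\begin{equation}
\Lambda(M)=C\bigl(M^{-1}+M^2b^{-3}\bigr).
\label{eq:Lambda}
\end{equation}

\section{Radiation-era scales and the nucleation exponent}
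\label{sec:result}

\subsection{Relaxation is slower than cooling}

The Friedmann equation with $\rho=\pi^2g_\ast T^4/30$ gives
\begin{equation}
H=\frac h{\beta^2},\qquad t=\frac{\beta^2}{2h},\qquad
\dot\beta=\frac h\beta,\qquad h=\sqrt{\frac{4\pi^3g_\ast}{45}} .
\label{eq:frw}
\end{equation}
The canonical exponent $\mathcal B(M)=\beta M-S(M)$ is largest at
$M_\star=\beta/8\pi$, where
\begin{equation}
\Bs=\frac{\beta^2}{16\pi}=\sqrt{\frac{\pi g_\ast}{720}}\;t,
\qquad \beta M_\star=2\Bs .
\label{eq:GPY}
\end{equation}
The mass law $\dot M=3aM^2(T^4-T_{\rm H}^4)$ has the linear growth rate
$12aM_\star T^4$ at $M_\star$. Its ratio to $H$ is $3aT/(2\pi h)$, which tends
to zero. A near-critical hole thus has no time to relax.

\subsection{Statement of the result}

Choose a mass $M_f$, depending on $b$, in the window
\begin{equation}
b^{1/2}\ll M_f\ll b^2 .
\label{eq:window}
\end{equation}
The upper limit is the Hubble mass. The lower limit is the heavier scale
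$t_i^{2/3}/b^{5/6}\sim b^{1/2}$ at which the correction found below becomes
comparable to $S(M_f)$. Define
\begin{equation}
\ell=\left(\frac{abM_f}{h}\right)^{1/3},\qquad\Omega=\ell M_f .
\label{eq:ell}
\end{equation}
Condition \eqref{eq:window} implies
\begin{equation}
\frac\ell b,\quad\frac\ell{M_f},\quad\frac{b^{1/2}}\ell,\quad
\frac{M_f^{1/2}}{\ell}\;\longrightarrow\;0 .
\label{eq:small}
\end{equation}
Consequently $b$, $M_f^{3/2}$, and $M_f\ln M_f$ are all $o(\Omega)$.

A \emph{target of slope} $\mu\ge0$ is a nondecreasing function $\Mt(t)$ such
that, for each fixed $K$,
\begin{equation}
\frac{\Mt(t)}{M_f}=1+\bigl(\mu+o(1)\bigr)\left(\frac\beta b-1\right)
\quad\text{uniformly for } b\le\beta\le b+K\ell .
\label{eq:target}
\end{equation}
A fixed mass has $\mu=0$, and the threshold $M_\star(t)$ has $\mu=1$.

\medskip\noindent\textbf{Theorem.} \emph{Assume (A1)--(A4), \eqref{eq:frw}, and
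\eqref{eq:window}. Let $P$ be the probability that, at some time $t\ge t_i$, some
hole has mass at least $\Mt(t)$. Then}
\begin{equation}
\boxed{\;-\ln P=bM_f-\bigl(J_\mu+o(1)\bigr)\,\Omega,\qquad
J_\mu=\int_0^1\frac{x^{2/3}\,\dd x}{(1+\mu-x)^{1/3}} .\;}
\label{eq:theorem}
\end{equation}

The integral $J_0$ is a beta function. For $J_1$, the substitution $x=1-v$ gives
$\int_0^1(1-v)(1-v^2)^{-1/3}\dd v$. Hence
\begin{equation}
J_0=\frac{\Gamma(2/3)^2}{2\,\Gamma(4/3)}\simeq1.027,\qquad
J_1=\frac{\sqrt\pi\,\Gamma(2/3)}{2\,\Gamma(7/6)}-\frac34\simeq0.544 .
\label{eq:J}
\end{equation}
Since $b/h=T_i/H_i$, the case $\mu=0$ is Eq.~\eqref{eq:intro}.

\subsection{The optimal growth path}
\label{sec:path}

The following formal calculation motivates the proofs but is not part of them.
Energy absorbed at time $t$ costs $\beta(t)\,\dd M$ in the exponent. The cost is
reduced by the entropy of the absorbed radiation, which by the Legendre
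transform of \eqref{eq:a} is $4(aM^2\dot M^3/27)^{1/4}\dd t$. Slower growth
collects more entropy, but it draws energy from a colder bath.

Put $x=M/M_f$, $\xi=(\beta-b)/\ell$, and $\theta=\dd\xi/\dd x$. To leading order
the cost of a path is
\begin{equation}
bM_f+\Omega\int_0^1\left[(1+\mu-x)\,\theta
-4\left(\frac{x^2\theta}{27}\right)^{1/4}\right]\dd x .
\label{eq:action}
\end{equation}
The integrand is minimized by
\begin{equation}
\theta(x)=\frac{\varphi_0^4}{3x^2}=\frac{\varphi_0}{3(1+\mu-x)},\qquad
\varphi_0(x)=\left(\frac{x^2}{1+\mu-x}\right)^{1/3},
\label{eq:optimal}
\end{equation}
and its minimum is $-\varphi_0(x)$. On this path the hole absorbs as though the
bath had inverse temperature $\ell\varphi_0\ll b$.

\section{Upper bound over all histories}
\label{sec:upper}

\subsection{A test function for the total mass}

Births with $m>2M_f$ occur with total probability at most
\begin{equation}
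\int_{t_i}^\infty\dd t\,\mathcal V\int_{2M_f}^\infty\beta^Ce^{-3\beta m/4}\dd m
\le b^Ce^{-3bM_f/2}.
\label{eq:bigbirth}
\end{equation}
This is negligible, so we delete such births from the process. Let $X(t)$ be the
total mass of all holes in the region. We bound the probability that $X$ reaches
the target. Mergers cannot increase $X$, so they need no separate treatment.

Fix $0<\gamma<1/2$, and set $\varepsilon=\gamma^3$ and $K=\gamma^{-2}$. With
$\xi=(\beta-b)/\ell$ and $x=X/M_f$, define
\begin{equation}
\zeta=(1-\gamma)\min(\xi,K),\qquad p_0=b+\ell\zeta,\qquad
\widetilde M=M_f\left(1+\frac{\mu\ell\zeta}{b}\right).
\end{equation}
By \eqref{eq:target} and monotonicity, $\widetilde M\le\Mt$ at all times once $b$
is large. We stop the process when $X\ge\widetilde M$. Before then
$x\le1+o(1)$.

Regularize \eqref{eq:optimal} by setting
\begin{equation}
\varphi(x)^3=\frac{(1+\varepsilon)(x+\varepsilon)^2}
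{(1-\gamma)(1+\mu-x)+\varepsilon}\quad(0\le x\le1),\qquad
\varphi(x)=\varphi(1)\quad(x>1).
\label{eq:phi}
\end{equation}
This function is positive, bounded, and nondecreasing. For $x\le1+\varepsilon$,
\begin{equation}
\frac{(1+\varepsilon)x^2}{\varphi(x)^3}\le
(1-\gamma)\bigl[(1-x)_++\mu\bigr]+\varepsilon .
\label{eq:phi-ineq}
\end{equation}
The test function is $e^{-U}$, where
\begin{equation}
U(X,\xi)=p_0(\widetilde M-X)-\Omega\int_x^1\varphi(x')\,\dd x' .
\label{eq:U}
\end{equation}
The slope $p=-\partial_XU=p_0-\ell\varphi(x)$ lies in $(0,2b)$ for large $b$ and
is nonincreasing in $X$. Therefore losses and mergers do not increase $e^{-U}$,
while an increment $E$ of $X$ multiplies it by at most $e^{pE}$. Furthermore,
\begin{equation}
\beta\ge Y\equiv\beta-p\ge\ell\bigl[\gamma\xi+\varphi(x)\bigr]
\ge c\,(\ell+\beta-b),\qquad c=\min\{\gamma,\varphi(0)\}.
\label{eq:Y}
\end{equation}

\subsection{Growth rate of the test function}

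By \eqref{eq:W} and \eqref{eq:superadd}, jumps increase $e^{-U}$ at a mean
relative rate of at most
\begin{equation}
\mathcal H=\int_0^\infty W(X,E)\,e^{-YE}\bigl(1-e^{-pE}\bigr)\dd E
+\mathcal V\int_{m_0}^{2M_f}q\,e^{pm}\dd m .
\label{eq:H}
\end{equation}
In the first integral we use $T\le1/Y$ and $1-e^{-pE}\le\min(1,2bE)$. In the
second we use $s_0m^{1/2}\le Y/2$, which follows from \eqref{eq:small} and
\eqref{eq:Y}. This gives
\begin{align}
\mathcal H&\le\frac{(1+\varepsilon)aX^2}{Y^3}+\mathcal H_1,
\label{eq:Hsplit}\\
\mathcal H_1&=C\left[\frac{M_f^2}{Y^5}+\frac{M_f^2}{\beta Y^2}
+M_f\min\left(\frac1{Y^2},\frac b{Y^3}\right)\right]+\beta^Ce^{-Y/2}.
\label{eq:H1}
\end{align}
The remainder $\mathcal H_1$ decreases with $Y$, so we may replace $Y$ in it by
$c(\ell+\beta-b)$. Then $\beta\le b+Y/c$ and $\dd t=\beta\,\dd\beta/h$ give
\begin{align}
\int_{t_i}^\infty\mathcal H_1\,\dd t
&\le C\left[\frac{bM_f^2}{\ell^4}+\frac{M_f^2}{\ell}+\frac{bM_f}{\ell}\right]
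+b^Ce^{-c\ell/2}\nonumber\\
&=\Omega\;\Order\!\left(\frac1{\ell^2}+\frac\ell b+\frac\ell{M_f}\right)+o(1)
=o(\Omega).
\label{eq:H1int}
\end{align}
The second line uses $bM_f=h\ell^3/a$.

Per unit $\xi$, the main term of \eqref{eq:Hsplit} is
\begin{equation}
\mathcal H_0=\frac{\beta\ell}{h}\,\frac{(1+\varepsilon)aX^2}{Y^3}
\le\Omega\,\frac\beta b\,\frac{(1+\varepsilon)x^2}{[\gamma\xi+\varphi(x)]^3}.
\label{eq:H0}
\end{equation}
For $\xi<K$ it is offset by the time dependence of $U$:
\begin{equation}
\partial_\xi U=(1-\gamma)\left[\ell(\widetilde M-X)+\mu\Omega\frac{p_0}b\right]
\ge(1-\gamma)\,\Omega\bigl[(1-x)_++\mu\bigr].
\end{equation}
Here $\beta/b=1+o(1)$, so \eqref{eq:phi-ineq} yields
$\mathcal H_0-\partial_\xi U\le(\varepsilon+o(1))\Omega$, uniformly in $X$.
For $\xi>K$ we have $\partial_\xi U=0$ and
$\mathcal H_0\le2\Omega(1+\ell\xi/b)(\gamma\xi)^{-3}$.

Thus $\mathcal H-\partial_tU\le r(t)$ before the stopping time, where $r\ge0$ is
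deterministic and
\begin{equation}
\int_{t_i}^\infty r\,\dd t\le
\left[K\varepsilon+\frac1{\gamma^3K^2}+o(1)\right]\Omega
=\bigl(2\gamma+o(1)\bigr)\Omega .
\label{eq:r}
\end{equation}

\subsection{Stopping at the target}

Before the stopping time there are at most $2M_f$ holes, and the rates of
mass-increasing events are bounded on finite time intervals. By Dynkin's formula,
the stopped process
\[
F(t)=\exp\left[-U(X(t),\xi(t))+\int_t^\infty r\,\dd t'\right]
\]
is a nonnegative supermartingale. Initially $X=0$ and
$U=bM_f-\Omega\int_0^1\varphi\,\dd x$. At the stopping time
\[
U\le U(\widetilde M,\xi)=\Omega\,\varphi(1)\,\mu\ell\zeta/b=o(\Omega),
\]
so $F\ge e^{-o(\Omega)}$. Optional stopping, together with \eqref{eq:bigbirth},
gives
\begin{equation}
\ln P\le-bM_f+\Omega\left[\int_0^1\varphi\,\dd x+2\gamma+o(1)\right].
\label{eq:upper}
\end{equation}
As $\gamma\to0$, $\varphi$ tends to $\varphi_0$ and is dominated by a fixed
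multiple of $(1-x)^{-1/3}$. Hence $\int_0^1\varphi\,\dd x\to J_\mu$, which proves
$\ln P\le-bM_f+(J_\mu+o(1))\Omega$.

\section{Lower bound from explicit growth histories}
\label{sec:lower}

We now construct histories with a single hole that only absorbs. Consider a
time interval of length $\Delta$, at whose end the inverse temperature is
$\beta_+$. Let $\mathcal A$ be a set of energies $(E_1,\dots,E_N)$ with
$D\le\sum_kE_k\le D+1$. Suppose that along the corresponding paths
$w\ge w_-(E)$ and the total event rate is at most $\Lambda$. The probability of
exactly $N$ absorptions, with energies in $\mathcal A$, and of no other event is
at least
\begin{equation}
e^{-\beta_+(D+1)-\Lambda\Delta}\,\frac{\Delta^N}{N!}
\int_{\mathcal A}\prod_{k=1}^Nw_-(E_k)\,\dd E_k .
\label{eq:pathbound}
\end{equation}
Throughout the construction, $M\le3M_f$ and $\beta_+\le2b$.

\subsection{Fast steps}

By (A2) there are constants $m_1\ge m_0$, $c_0>0$, and $0<E_0<1$ such that
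\begin{equation}
w\ge c_0\qquad\text{for } M\ge m_1,\quad E_0\le E\le3E_0 .
\label{eq:c0}
\end{equation}
Let $1\le D\le M_f$. Take $\Delta=M_f$, $N=\lfloor D/E_0\rfloor$, and
$E_k\in[D/N,(D+E_0)/N]$. The factor following the exponential in
\eqref{eq:pathbound} is then at least
\[
\frac{(c_0E_0M_f/N)^N}{N!}\ge\frac{(c_0E_0^2)^N}{N!}
\ge e^{-\Order(M_f\ln M_f)} .
\]
By \eqref{eq:Lambda}, $\Lambda\Delta\le C(M_f+M_f^3/b^3)=o(\Omega)$. A fast step
therefore adds a mass in $[D,D+1]$ with probability at least
\begin{equation}
\exp\bigl[-\beta_+D-o(\Omega)\bigr].
\label{eq:fast}
\end{equation}

\subsection{Slow steps}

Fix an integer $n\ge2$. For $1\le j\le n-1$, let $x_j=j/n$,
$\varphi_j=\varphi_0(x_j)$, and $\theta_j=\theta(x_j)$, with the functions of
\eqref{eq:optimal}. Slow step $j$ starts from a mass of at least $x_jM_f$ and has
\begin{equation}
D=\frac{M_f}n,\qquad\Delta=\frac{b\ell\,\theta_j}{hn},\qquad
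N=\left\lceil\frac{\Omega\varphi_j}{3n}\right\rceil .
\label{eq:slowpar}
\end{equation}
In this step $\Lambda\Delta=\Omega\,\Order(b/M_f^2+M_f/b^2)=o(\Omega)$.

Fix $\varepsilon\in(0,1)$. By (A2) we may take
$w_-=(1-\varepsilon)\frac a2x_j^2M_f^2E^2$ on the interval $E_-\le E\le1/L$,
where $E_-=L\max\{1/b,1/(x_jM_f)\}$. Equation \eqref{eq:small} gives $NE_-=o(D)$.
Write $E_k=E_-+e_k$ with $e_k>0$, and use $E_k^2\ge e_k^2$. Without an upper limit
on $e_k$, the Dirichlet integral is
\begin{equation}
\int\delta\Bigl(v-\sum_ke_k\Bigr)\prod_{k=1}^N\frac{e_k^2}2\,\dd e_k
=\frac{v^{3N-1}}{(3N-1)!}.
\label{eq:dirichlet}
\end{equation}
We need it for $v$ in the unit interval starting at $D-NE_-$, with the
restriction $e_k\le1/(2L)$. Under the normalized measure \eqref{eq:dirichlet},
$e_k/v$ has the beta distribution with parameters $(3,3N-3)$, whose fifth moment
is at most $2520/(3N)^5$. By Markov's inequality the restriction removes a
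fraction of at most
\[
2520\,N\left(\frac{2Lv}{3N}\right)^5=\Order(\Omega\ell^{-5})
=\Order\bigl((b\ell)^{-1}\bigr)\to0 .
\]
The bound \eqref{eq:pathbound} is consequently at least
\begin{equation}
e^{-\beta_+D-o(\Omega)}\;
\frac{\bigl[(1-\varepsilon)\,a\,x_j^2M_f^2\Delta\bigr]^N(D-NE_-)^{3N-1}}
{N!\,(3N-1)!}.
\label{eq:slowraw}
\end{equation}
The choices \eqref{eq:slowpar} were made so that
\begin{equation}
a\,x_j^2M_f^2\,\Delta D^3=\frac{x_j^2\theta_j\Omega^4}{n^4}
=\frac{\varphi_j^4\Omega^4}{3n^4}=27N^4\bigl(1+o(1)\bigr).
\end{equation}
By Stirling's formula, the logarithm of the fraction in \eqref{eq:slowraw} is
$[4+\ln(1-\varepsilon)+o(1)]N$. Since $\varepsilon$ is arbitrary, slow step $j$
has probability at least
\begin{equation}
\exp\left[-\beta_+D+\frac{4\varphi_j}{3n}\,\Omega-o(\Omega)\right].
\label{eq:slow}
\end{equation}

\subsection{Assembling the history}

The history has four consecutive parts.
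\begin{enumerate}
\item During $[t_i,t_i+1]$, one seed with mass in $[m_1,m_1+1]$ is born and
nothing else happens. By (A4) and \eqref{eq:Lambda}, this has probability at
least $e^{-\Order(b)}=e^{-o(\Omega)}$.
\item A fast step with $D=M_f/n$ follows.
\item The slow steps $j=1,\dots,n-1$ bring the mass to at least $M_f$.
\item A last fast step has $D=\Mt(t_{\rm end})-M_f+1$, where $t_{\rm end}$ is the
deterministic time at which it ends.
\end{enumerate}
At $t_{\rm end}$ the hole has reached the target.

Since $\dot\beta\le h/b$, the first part and the fast steps increase $\beta$ by
$\Order(M_f/b)=o(\ell)$. At the end of slow step $j$,
\begin{equation}
\beta_+\le b+\ell\bigl(\sigma_j+o(1)\bigr),\qquad
\sigma_j=\frac1n\sum_{k\le j}\theta_k .
\end{equation}
By \eqref{eq:target}, the last step has
$D\le(\mu\sigma_{n-1}+o(1))\Omega/b+1$. Summing over all steps,
\begin{align}
\sum\beta_+D
&\le bM_f+\Omega\Bigl[\frac1n\sum_{j=1}^{n-1}\sigma_j+\mu\sigma_{n-1}+o(1)\Bigr]
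\nonumber\\
&=bM_f+\frac\Omega n\sum_{j=1}^{n-1}(1+\mu-x_j)\theta_j+o(\Omega)
\nonumber\\
&=bM_f+\frac\Omega{3n}\sum_{j=1}^{n-1}\varphi_j+o(\Omega).
\label{eq:cost}
\end{align}
The bounds \eqref{eq:fast} and \eqref{eq:slow} are uniform in the starting mass,
so they may be multiplied. With \eqref{eq:cost} they give
\begin{equation}
\ln P\ge-bM_f+\frac\Omega n\sum_{j=1}^{n-1}\varphi_0(j/n)-o(\Omega).
\label{eq:lower}
\end{equation}
The function $\varphi_0$ is increasing and integrable, so these Riemann sums tend
to $J_\mu$ as $n\to\infty$. Together with \eqref{eq:upper}, this proves the
theorem. \hfill$\square$

\section{Consequences for thermal PBH formation}

\subsection{The moving threshold}

Take $\Mt=M_\star(t)$, so that $M_f=b/8\pi$ and $\mu=1$. Then
$bM_f=2\Bs(t_i)$ and $(\ell/b)^3=aT_i/(8\pi h)$. With the ideal-gas value
\eqref{eq:a} and the Planck units restored,
\begin{equation}
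\boxed{\;
-\ln P_\star=\sqrt{\frac{\pi g_\ast}{180}}\,\frac{t_i}{\tpl}
\left[1-\bigl(J_1+o(1)\bigr)
\left(\frac{9\sqrt{5\pi g_\ast}}{160}\,\frac{T_i}{\mpl}\right)^{1/3}\right].\;}
\label{eq:main}
\end{equation}
The constant in the abstract is $c_\star=J_1(9\sqrt{5\pi}/160)^{1/3}\simeq0.330$.
Integrating the canonical rate over the same region and all $t\ge t_i$ would give
$-\ln P_\star\sim\Bs(t_i)$. The exponent \eqref{eq:main} is asymptotically twice
as large.

\subsection{Gradual growth versus prompt formation}

On the support of $q$, the function $-\beta m+s_0m^{3/2}$ has slope at most
$-5\beta/8$. The probability of any birth with $m\ge M_f$ is therefore at most
\begin{equation}
b^C\exp\bigl(-bM_f+s_0M_f^{3/2}\bigr)=\exp\bigl[-bM_f+o(\Omega)\bigr].
\end{equation}
Gradual growth to $M_f$ is more probable by a factor of at least
$e^{(J_0-o(1))\Omega}$. For $M_f=M_\star(t_i)$ the logarithm of this factor grows
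as $(\mpl/T_i)^{5/3}$. Mergers change neither term of \eqref{eq:theorem}, because
the upper bound includes them and the lower bound does not use them.

\subsection{Supercritical holes at a later time}

Fix the ratio $t/t_i>1$, and let $P_t$ be the probability that a hole of mass at
least $M_\star(t)$ is present at time $t$. The theorem with $\mu=0$ and
$M_f=M_\star(t)$ bounds $P_t$ from above. The histories of Sec.~\ref{sec:lower}
end after a time $\Order(b\ell)\ll t-t_i$. By \eqref{eq:Lambda}, forbidding all
further events until $t$ costs only $e^{-\Order(b)}$. The bounds therefore match:
\begin{equation}
-\ln P_t=2\sqrt{\Bs(t_i)\,\Bs(t)}-\bigl(J_0+o(1)\bigr)\Omega .
\label{eq:snapshot}
\end{equation}
The weight $e^{-\Bs(t)}$ is exponentially larger than $P_t$ for $t<4t_i$ and
exponentially smaller for $t>4t_i$. Equivalently, the mass tail is
$e^{-M/T_i}$ at leading order, whereas instantaneous canonical nucleation assigns
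the Gaussian weight $e^{-4\pi GM^2}$.

\subsection{Arbitrary thermal histories}
\label{sec:history}

Replace \eqref{eq:frw} by any history of duration $\Delta$ with $T\le1/b$ and
$\mathcal V\le b^C$. This covers a reheating peak or a temperature plateau. Put
$M_f=b/8\pi$, so that $M_\star(t)\ge M_f$ at all times, and suppose that
$M_f^2\le\Delta\le M_f^3$.

Use the test function $e^{pX}$ with $p=b-y$ and $y=(\Delta M_f)^{1/4}$, and stop
when $X\ge M_f$. Then $Y=\beta-b+y\ge y$ and $M_f^{3/4}\le y\le M_f$.
Equations \eqref{eq:H}--\eqref{eq:H1} give $\mathcal H\le CM_f^2/y^3$, and births
above $2M_f$ are again negligible. Optional stopping yields
$\ln P_\star\le-(b-y)M_f+C\Delta M_f^2/y^3$, that is,
\begin{equation}
-\ln P_\star\ge\frac{b^2}{8\pi}
\left[1-C\left(\frac{\Delta}{M_f^3}\right)^{1/4}\right].
\label{eq:history}
\end{equation}
Only (A1) and the upper bound in (A4) were used. The GPY value $b^2/16\pi$ thus
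cannot be reached in less than a fixed fraction of the evaporation time, which is
of order $M_f^3$. A Hubble time is only of order $M_f^2$.

\section{Deformation of the horizon residue}

Reference~\cite{Chen} encodes corrections to the horizon in a residue $\Rh(M)$,
with $S'(M)=4\pi\Rh(M)$. Its corrected exponent contains an integral of the
deformation and an undetermined entropy constant. Neither appears in the cooling
problem.

Suppose that $\Rh$ is increasing, that $\Rh/M$ lies between positive constants,
and that $M\Rh'/\Rh\to1$ as $M\to\infty$. Assume (A1), (A2), and (A4) for the
deformed holes, with a disappearance rate of at most $C/M$. Then
$S(M)-S(M-E)$ is at least a positive multiple of $ME$, so (A3) follows from
\eqref{eq:emission} as before. The threshold solves $4\pi\Rh(M_\star)=\beta$.
It is of order $\beta$ and has $\dd\ln M_\star/\dd\ln\beta\to1$, so it is a target
of slope one. For $\Rh=2M[1+\epsilon\psi(M)]$ the theorem gives
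\begin{equation}
-\ln P_\star=\frac{b^2}{8\pi\,[1+\epsilon\psi(M_f)]}
-\bigl(J_1+o(1)\bigr)\left(\frac{ab}h\right)^{1/3}M_f^{4/3},
\qquad M_f=M_\star(t_i).
\label{eq:deformed}
\end{equation}
No expansion in $\epsilon$ has been made. The deformation enters only through the
position of the threshold and the capture coefficient $a$.

\section{Independent checks}

\subsection{A static bath returns the GPY exponent}
\label{sec:static}

The doubling should disappear when cooling is switched off. Hold $\beta$ fixed
and neglect mergers. Take the emission rate \eqref{eq:emission} and a
disappearance rate $k(M)$ in detailed balance with births,
$q=\nu e^{-\mathcal B}k$, where $\nu$ is a power of $T$. Let $f(M)$ be the
probability of reaching $M_\star$ before disappearing. The stationary nucleation
rate per unit volume is $\Gamma_{\rm st}=\int qf\,\dd M$.

For a reversible jump process, the Dirichlet principle \cite{Bovier} states that
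$\Gamma_{\rm st}=\mathcal E(f)$ and that $f$ minimizes
\begin{equation}
\mathcal E(u)=\int qu^2\,\dd M+\nu\iint e^{-\mathcal B(M)-\beta E}\,w\,
\bigl[u(M+E)-u(M)\bigr]^2\dd M\,\dd E
\end{equation}
among functions with $u=1$ on $M\ge M_\star$. Choose for $u$ the indicator of that
set. For $M<M_\star$ we have
$\mathcal B(M)+\beta E\ge\Bs+\beta(M+E-M_\star)$, so (A1) and (A4) give
$\Gamma_{\rm st}\le\beta^Ce^{-\Bs}$.

Conversely, let $m\in[m_1,m_1+1]$, $E\in[E_0,2E_0]$, and
$n=\lceil M_\star/E_0\rceil$. Since $f(m+nE)=1$, the Cauchy--Schwarz inequality
gives
\[
1\le(n+1)\Bigl\{f(m)^2+\sum_{j=0}^{n-1}
\bigl[f(m+(j+1)E)-f(m+jE)\bigr]^2\Bigr\}.
\]
Multiply by $q(m)\le1$ and integrate over $m$ and $E$. By \eqref{eq:c0}, the
weight in $\mathcal E$ is at least $\nu c_0e^{-\Bs-2\beta E_0}$ on this range.
Hence (A4) gives $e^{-C_1\beta}\le\beta^Ce^{\Bs+2\beta E_0}\mathcal E(f)$. The two
bounds combine to
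\begin{equation}
-\ln\Gamma_{\rm st}=\Bs+\Order(\beta),
\label{eq:static}
\end{equation}
which is the known exponent \cite{GPY,Kapusta}. The difference between
\eqref{eq:static} and \eqref{eq:main} comes from the cooling of the bath.

\subsection{Consistency of the dominant path}

Table~\ref{tab:checks} compares the path \eqref{eq:optimal}, at fixed $0<x<1$,
with the physical approximations behind the model.

\begin{table}[htbp]
\centering
\caption{Consistency checks, all of which follow from Eq.~\eqref{eq:small}.}
\label{tab:checks}
\begin{tabularx}{\textwidth}{@{}p{0.29\textwidth}X@{}}
\toprule
Requirement & Behavior on the path\\
\midrule
Geometric optics & Quanta have $E\sim1/\ell$, far above $T$ and $1/M$.\\
Sub-Planckian quanta & $E\sim1/\ell\to0$.\\
Quasi-stationary horizon & $\dot M=3aM^2/(\ell\varphi_0)^4=\Order(\ell^2/b^2)\to0$.\\
Subhorizon hole & $2MH=\Order(\ell^3/b^3)\to0$.\\
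Short reservoir memory & The growth time $b\ell$ far exceeds $b$ and $M$.\\
Entropy ordering & $M_f^{3/2}\ll\Omega\ll S(M_f)$.\\
\bottomrule
\end{tabularx}
\end{table}

\section{Falsifiability, limitations, and interpretation}

\paragraph{First test: one-step creation.}
Hypothesis (A4) excludes the direct birth of a critical hole at a rate
$e^{-\Bs}$. By detailed balance, such a process would also let a macroscopic hole
vanish in one step with no exponential suppression, contrary to the semiclassical
picture of evaporation. We regard this as a good reason for (A4), but it remains
an assumption. A quantum-gravitational process of that kind would invalidate the
doubling.

\paragraph{Second test: an interacting plasma.}
The hypotheses are modeled on freely propagating radiation. Hydrodynamic
accretion has a different mean rate \cite{Kranas}, and its rare fluctuations are
not calculated here. The coefficient $c_\star$ should not be carried over to that
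regime. The upper bound is more robust. It uses only the absorption intensity
conditional on the past, so $-\ln P\ge bM_f-C\Omega$ holds for any dynamics in
which that intensity obeys (A1) and births obey (A4), even with memory or with
additional variables such as spin.

\paragraph{Accuracy.}
The theorem is asymptotic and gives no numerical bound on the $o(1)$ term. It
does not determine the prefactor, and it does not cover either edge of the window
\eqref{eq:window}.

\paragraph{Meaning of the two exponents.}
The canonical exponent $\beta M_\star-S(M_\star)$ credits the fluctuation with the
full horizon entropy. That credit is earned by growing as slowly as the hole
would evaporate. In the radiation era only a fraction of a Hubble time is useful,
and the radiation absorbed in that time carries an entropy of order
$\Omega\ll S(M_\star)$. The full energy cost $2\Bs$ is then left almost
uncompensated. PBH formation from primordial overdensities is unaffected.

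\section{Conclusions}

Under hypotheses (A1)--(A4), the probability of thermally producing a subhorizon
PBH in the window \eqref{eq:window} obeys
\[
-\ln P=\frac{M_f}{T_i}-\bigl(J_\mu+o(1)\bigr)
\left(\frac{aT_i}{H_i}\right)^{1/3}M_f^{4/3}.
\]
The upper bound on $P$ covers every history of births, absorptions, emissions,
and mergers. A single steadily growing hole attains it.

At the evaporation--accretion threshold, the leading exponent is
$\sqrt{\pi g_\ast/180}\,t_i/\tpl$, twice the canonical value, and the first
correction is of relative order $(T_i/\mpl)^{1/3}$. The canonical value is
recovered in a static bath, but only after a time comparable to the evaporation
time of the critical hole. The main open problem is to obtain the $M^{4/3}$
coefficient, or its replacement, for a collisional plasma.

\end{document}
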